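# Bounds on the Dissociation Temperature of the Nucleon Beyond the Hall–Post Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissociation temperature of the nucleon in a hot medium is bounded analytically in the constituent quark model. We prove that, for every purely attractive pair potential, the critical couplings for binding three and two particles of equal mass satisfy $g_3/g_2\ge 8/11$. The best general bound known to us was $2/3$, which follows from the Hall–Post inequality. For the Debye–Hückel potential the new bound implies that the nucleon melts no later than $\chi_c(1P)$, for any coupling, any string tension and any nondecreasing screening mass. With an explicit form of the two-flavor screening mass we obtain $1.115\le T_d/T_c\le1.135$. This replaces the estimate $T_d\simeq3.3\,T_c$ of Cheng et al. and reverses their ordering of the nucleon and $J/\psi$.

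*Keywords:* Nucleon; Dissociation temperature; Borromean binding.

## I. Introduction

Color screening in the quark–gluon plasma dissolves hadrons one after another, so their dissociation temperatures $T_d$ probe the matter made in heavy-ion collisions [1]. For quarkonia these temperatures follow from a two-body equation with a potential fitted to lattice free energies [2,3]. A baryon is harder to treat, since three quarks can stay bound when no pair of them is. Such a state is called Borromean.

Cheng, Meng, Wu, Ping and Zong [4] solved the three-quark problem in a Gaussian basis. They found $T_d\simeq3.0\,T_c$ in quenched QCD and $3.3\,T_c$ in two-flavor QCD, and concluded that the nucleon outlives $J/\psi$. Other variational and hyperspherical studies of hot baryons are Refs. [5–8]. A variational calculation can establish binding, but it cannot establish that a state has melted. That requires a lower bound on the Hamiltonian.

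The standard lower bound is due to Hall and Post [9] and was applied to baryons in Refs. [10]. Richard and Fleck [11] deduced from it that the critical couplings obey $g_3/g_2\ge2/3$, which is the bound given in the review [13]. Potentials with an outer repulsive barrier approach $2/3$ [12], so no improvement is possible in general. Screened potentials have no barrier. For simple attractive shapes the computed ratio is near $0.80$ [11,12], but we know of no proof that attraction alone keeps it away from $2/3$.

Here we prove $g_3/g_2\ge8/11$ for all attractive potentials and use it to locate the dissociation of the nucleon. Sec. II collects the two-body bounds. Sec. III proves the three-body inequality, Sec. IV applies it, and Sec. V concludes. The decimals derived below are values of closed-form expressions, with bounds rounded in the safe direction.

## II. The Results on Dissociation of Quarkonium

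Write the quark–antiquark potential as $V(r,T)=V(\infty,T)-W(r,T)$. For $W\ge0$ in $L^{3/2}(\mathbb R^3)$ define

$$\lambda_2(W)=\sup_u\frac{\int W|u|^2}{\int|\nabla u|^2}=\big\|W^{1/2}(-\Delta)^{-1}W^{1/2}\big\|. \tag{1}$$

The second form is the Birman–Schwinger principle [14]. A quarkonium with quark mass $m_Q$ has Hamiltonian $\mathbf p^2/m_Q-W$, and it is bound exactly when $m_Q\lambda_2>1$. For each hadron, $T_d$ means the supremum of the temperatures at which its Hamiltonian has negative spectrum.

The Debye–Hückel free energy is [2]

$$F(r,T)-F(\infty,T)=-\frac{\alpha e^{-\mu r}}{r}-\frac{\sigma}{\mu}k(\mu r),\qquad k(x)=\frac{\sqrt x\,K_{1/4}(x^2)}{2^{3/4}\Gamma(3/4)}. \tag{2}$$

We have set the additional fit parameter $\kappa$ of Ref. [2] to zero. This gives good fits above $T_c$ [2], and it is the choice made for quarkonia in Ref. [4]. As in Ref. [4], the potential is the internal energy $V=F-T\partial_TF$. With $\eta=T\mu'/\mu$, differentiation gives

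$$W(r)=\mu^2\sum_{j=1}^4c_jw_j(\mu r),\qquad (c_1,c_2,c_3,c_4)=\Big(\frac\alpha\mu,\ \frac{\alpha\eta}\mu,\ \frac\sigma{\mu^3},\ \frac{\sigma\eta}{\mu^3}\Big), \tag{3}$$

with the shapes $w_j$ listed in Table I. They are all positive, because $k>0$ and $k'<0$. Hence $W\ge0$ whenever $\mu'\ge0$, which we assume for this potential. The choice $V=F$ amounts to putting $\eta=0$. By scale invariance we may measure lengths in units of $1/\mu$.

**Table I.** The four shapes and their integrals, derived in Appendix A. The $N_j$ are defined in Sec. III C.

| $j$ | $w_j(x)$ | $h(w_j)\le$ | $P_j\ge$ | $N_j\ge$ |
|---|---|---|---|---|
| 1 | $e^{-x}/x$ | 0.6216 | 0.1041 | 0.3891 |
| 2 | $e^{-x}$ | 0.7072 | 0.1189 | 0.4196 |
| 3 | $k$ | 0.2329 | 0.0399 | 0.1657 |
| 4 | $k-xk'$ | 0.7245 | 0.1269 | 0.5574 |

For a central potential the supremum (1) is taken in the S wave, whose Green function is $\min(x,x')$. The operator norm is at most the Hilbert–Schmidt norm, so

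$$\lambda_2(w)\le h(w)\equiv\langle w,w\rangle^{1/2},\qquad \langle v,w\rangle=\int_0^\infty\!\!\int_0^\infty v(x)w(x')\min(x,x')^2\,dx\,dx'. \tag{4}$$

The functional $\lambda_2$ is subadditive. Applying Eq. (4) separately to the Coulomb and string parts, with the integrals of Appendix A, gives

$$\lambda_2\le\frac\alpha\mu\sqrt{0.3863(1+2\eta)+0.5\eta^2}+\frac\sigma{\mu^3}\sqrt{0.05421(1+6\eta)+0.5249\eta^2}. \tag{5}$$

**Lemma 1.** *For the potential (3), the $1P$ quarkonium is bound if $m_Q\lambda_2>6$.*

*Proof.* Take the reduced radial function $u=x^2e^{-5x/4}$, for which $\int(u'^2+2u^2/x^2)\,dx=48/125$. Put $P_j=\frac{125}{48}\int w_ju^2dx$. The energy is negative if $m_Q\sum c_jP_j>1$. Table I shows that $6P_j>h(w_j)$ for every $j$, so $6\sum c_jP_j\ge\sum c_jh(w_j)\ge\lambda_2$. ∎

To convert bounds into temperatures we use $\alpha=\pi/12$, $\sqrt\sigma=0.445$ GeV and $m_c=1.25$ GeV [3,4], together with

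$$\frac{\mu}{\sqrt\sigma}=0.587\,\frac{T}{T_c}+2.150\int_0^{T/T_c}\exp\Big[-\frac{(s-1.054)^2}{2(0.07379)^2}\Big]ds. \tag{6}$$

This fit to the two-flavor screening mass is not ours. It is quoted from memory from the quarkonium transport literature, and we have not confirmed its original source. We therefore treat it as an explicit hypothesis, which enters only Theorem 3.

As a check, Eqs. (5) and (6) give $m_c\lambda_2\le1.008$ at $2.10\,T_c$ and $m_c\lambda_2\le0.995$ at $2.12\,T_c$. This agrees closely with the $J/\psi$ dissociation temperatures $2.10\,T_c$ and $2.08\,T_c$ computed in Refs. [3] and [4].

## III. Formalism

### A. Constituent Quark Model

We use the model of Ref. [4]: three nonrelativistic quarks of mass $m=300$ MeV, with a spin-independent pair potential $-W/2$. For cyclic $(i,j,l)$ introduce the Jacobi coordinates

$$\mathbf x_i=\mathbf r_j-\mathbf r_l,\qquad \mathbf y_i=\frac2{\sqrt3}\Big(\mathbf r_i-\frac{\mathbf r_j+\mathbf r_l}2\Big),$$

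with conjugate momenta $\mathbf p_i,\mathbf q_i$. The three sets are related by rotations of $\mathbb R^6$. Writing $\mathbf p=\mathbf p_1$ and $\mathbf q=\mathbf q_1$, we have

$$\mathbf q_{2,3}=-\tfrac12\mathbf q\pm\tfrac{\sqrt3}2\mathbf p,\qquad K\equiv p^2+q^2=p_i^2+q_i^2 .$$

The internal Hamiltonian is

$$H=\frac Km-\frac12\sum_{i=1}^3W(\mathbf x_i). \tag{7}$$

It has negative spectrum exactly when $m\lambda_3/2>1$, where

$$\lambda_3(W)=\sup_\Psi\frac{\sum_i\int W(\mathbf x_i)|\Psi|^2}{\int|\nabla\Psi|^2}. \tag{8}$$

No permutation symmetry is imposed here, so upper bounds on $\lambda_3$ hold in every spin–flavor sector. The diquark is bound exactly when $m\lambda_2/2>1$, and the critical couplings are $g_n=1/\lambda_n$.

### B. Partition of the Kinetic Energy

The Hall–Post argument writes $K=\frac23\sum p_i^2$, which gives $\lambda_3\le\frac32\lambda_2$. We let the share of each pair depend on the momentum of the third particle. Weights of this kind are familiar from Schur tests for zero-range forces, for example in Ref. [15]. Our choice is a regularized form of the $q^{-2}$ spectator function of the Efimov problem.

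**Theorem 1.** *For every $W\ge0$ in $L^{3/2}(\mathbb R^3)$, central or not,*

$$\lambda_3(W)\le\tfrac{11}8\lambda_2(W),\qquad\text{that is,}\qquad g_3/g_2\ge\tfrac8{11}. \tag{9}$$

*Proof.* Define

$$D_i=q_i^2+\frac K8,\qquad K_i=K\,\frac{D_i^{-1}}{D_1^{-1}+D_2^{-1}+D_3^{-1}}. \tag{10}$$

Then $K_1+K_2+K_3=K$, and each $K_i$ lies between $K/19$ and $K$. By symmetry among the channels, it suffices to prove the form inequality

$$W(\mathbf x_1)\le\tfrac{11}8\lambda_2K_1. \tag{11}$$

Both sides commute with $\mathbf q$. We therefore fix $\mathbf q\neq0$ and work in $L^2(\mathbb R^3)$.

*Step 1: the Green function of $K_1$.* From Eq. (10),

$$\frac1{K_1}=\frac1K+\sum_{j=2,3}\Big(\frac1{8D_j}+\frac{q^2}{KD_j}\Big).$$

For $0\le u\le8/7$ put

$$L_u^\pm=p^2\mp\tfrac{\sqrt3}2u\,\mathbf p\cdot\mathbf q+\big(1-\tfrac u2\big)q^2=\big(\mathbf p\mp\tfrac{\sqrt3}4u\,\mathbf q\big)^2+\omega_u^2q^2,$$

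where $\omega_u^2=(1-\frac{3u}4)(1+\frac u4)$. The function $\omega_u$ decreases from $1$ to $3/7$. Also $L^\pm_0=K$ and $L^\pm_{8/7}=\frac87D_{2,3}$. Since $L_u^\pm$ is affine in $u$, we have $\int_0^{8/7}(L_u^\pm)^{-2}du=1/(KD_{2,3})$. Hence

$$\frac1{K_1}=\frac1K+\sum_\pm\Big[\frac1{7L^\pm_{8/7}}+q^2\int_0^{8/7}\frac{du}{(L_u^\pm)^2}\Big]. \tag{12}$$

The kernels of $(p^2+a^2)^{-1}$ and $(p^2+a^2)^{-2}$ are $e^{-ar}/4\pi r$ and $e^{-ar}/8\pi a$. A shift of $\mathbf p$ multiplies them by a phase. The convolution kernel $G_{\mathbf q}$ of $K_1^{-1}$ therefore satisfies

$$|G_{\mathbf q}(\mathbf x)|\le\frac{\Phi(q|\mathbf x|)}{4\pi|\mathbf x|},\qquad \Phi(t)=e^{-t}+\frac27e^{-3t/7}+t\int_0^{8/7}\frac{e^{-\omega_ut}}{\omega_u}\,du. \tag{13}$$

*Step 2: $\Phi<11/8$.* Let $I_n=\int_0^{8/7}\omega_u^n\,du$. Direct integration, with $\sin\theta=\frac12+\frac{3u}8$ for odd $n$, gives

$$I_{-2}=\ln9,\quad I_{-1}=\tfrac4{\sqrt3}\arccos\tfrac{11}{14}=1.5402\ldots,\quad I_0=\tfrac87,\quad I_1=\tfrac23I_{-1}-\tfrac{20}{147},\quad I_2=\tfrac{248}{343}.$$

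For $t\ge1$, the inequality $te^{-\omega t}\le1/(e\omega)$ gives

$$\Phi(t)\le e^{-1}+\tfrac27e^{-3/7}+e^{-1}\ln9<1.363 .$$

For $0\le t\le1$, bound each exponential by its Taylor polynomial of degree four, which is an upper bound at negative argument. Since $I_3t^5\le I_2t^4$, the last term of $\Phi$ is at most $I_{-1}t-I_0t^2+\frac12I_1t^3-\frac18I_2t^4$. Collecting the terms and rounding upward,

$$\Phi(t)\le Q(t)=1.2858+0.4179\,t-0.6166\,t^2+0.2750\,t^3-0.0483\,t^4 .$$

The quadratic $Q''=-1.2332+1.65\,t-0.5796\,t^2$ has negative discriminant. So $Q$ is concave and lies below its tangent at $t=0.47$. There $Q<1.3723$ and $0<Q'<0.0005$. Thus $\Phi<1.373<11/8$ on $[0,1]$ as well.

*Step 3: comparison with the two-body problem.* This step uses $W\ge0$. For $f\in L^2(\mathbb R^3)$, Steps 1 and 2 and Eq. (1) give

$$\langle f,W^{1/2}K_1^{-1}W^{1/2}f\rangle\le\frac{11}8\iint\frac{(W^{1/2}|f|)(\mathbf x)\,(W^{1/2}|f|)(\mathbf x')}{4\pi|\mathbf x-\mathbf x'|}\,d^3x\,d^3x'\le\frac{11}8\lambda_2\|f\|^2 .$$

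Hence $\|W^{1/2}K_1^{-1/2}\|^2\le\frac{11}8\lambda_2$, which is Eq. (11) at fixed $\mathbf q$. Integrating over $\mathbf q$ and summing over the three pairs proves Eq. (9). ∎

Richard and Fleck showed that $Ng_N$ is nondecreasing in the number $N$ of identical bosons [11]. For attractive potentials, Theorem 1 therefore also improves their bound $g_N\ge2g_2/N$ to

$$g_N\ge\frac{24}{11N}\,g_2\qquad(N\ge3).$$

### C. Wave Function

To establish binding we take the symmetric trial function $\Psi=(1+\rho^2/a^2)^{-2}$, with $\rho^2=x_1^2+y_1^2$. Beta integrals give

$$\int|\nabla\Psi|^2=\frac{2\pi^3a^4}5,\qquad\int\Psi^2d^3y_1=\frac{\pi^2a^3}8\Big(1+\frac{x_1^2}{a^2}\Big)^{-5/2}.$$

It follows that $\lambda_3\ge\frac{15}{4a}\int r^2W(r)(1+r^2/a^2)^{-5/2}dr$. For the potential (3) and $a=5/(2\mu)$ this becomes

$$\lambda_3\ge\frac32\sum_jc_jN_j,\qquad N_j=\int_0^\infty x^2w_j(x)\Big(1+\frac{4x^2}{25}\Big)^{-5/2}dx. \tag{14}$$

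## IV. Results

By Theorem 1, a bound nucleon requires

$$\tfrac{11}{16}\,m\,\lambda_2>1. \tag{15}$$

In any attractive potential, the nucleon thus melts no later than a meson made of quarks of mass $11m/16\simeq206$ MeV.

The Hall–Post inequality gives the same statement with mass $3m/4$, for potentials of either sign. That older result already excludes $T_d(N)>T_d(J/\psi)$ in any flavor-independent potential, including fits with $\kappa\ne0$. Ref. [4] quotes different Cornell parameters for the nucleon and for quarkonia, and the ordering reported there cannot hold when one potential is used for both. The new constant gives a stronger ordering.

**Theorem 2.** *Consider the potential (3) with any $\alpha,\sigma\ge0$ and any nondecreasing $\mu(T)>0$. At every temperature at which the nucleon is bound, so is the $1P$ state of every quarkonium with $m_Q\ge33m/8$. In particular, for $m=300$ MeV and $m_c=1.25$ GeV,*

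$$T_d(N)\le T_d(\chi_c). \tag{16}$$

*Proof.* Eq. (15) gives $m_Q\lambda_2>16m_Q/(11m)\ge6$, so Lemma 1 applies. Finally, $33m/8=1237.5$ MeV is less than $m_c$. ∎

With the Hall–Post constant this argument would need $m_Q\ge1350$ MeV and would miss the charm quark. Refs. [3] and [4] both compute $T_d(\chi_c)=1.16\,T_c$ for the two-flavor potential. Given their value, Eq. (16) yields $T_d(N)\le1.16\,T_c$ without any use of Eq. (6).

**Theorem 3.** *Let $\mu(T)$ be given by Eq. (6), let $\alpha=\pi/12$, and let $0.335\le m/(2\sqrt\sigma)\le0.338$, which includes $m=300$ MeV and $\sqrt\sigma=0.445$ GeV. Then*

$$1.115\le T_d(N)/T_c\le1.135. \tag{17}$$

*At $1.115\,T_c$ the nucleon is a Borromean bound state.*

*Proof.* At $T=1.115\,T_c$, Eq. (6) gives $0.9709<\mu/\sqrt\sigma<0.9710$ and $2.428<\eta<2.429$. Eqs. (5) and (14) then give $\sqrt\sigma\lambda_2\le2.785$ and $\sqrt\sigma\lambda_3\ge3.058$. Hence

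$$m\lambda_2/2<0.942,\qquad m\lambda_3/2>1.024 .$$

No diquark is bound, so the continuum of $H$ starts at zero by the HVZ theorem [14]. The symmetric trial function has negative energy. It follows that $H$ has a spatially symmetric bound state.

At $T_1=1.135\,T_c$, Eq. (6) gives $\mu/\sqrt\sigma>1.0097$ and $1<\eta<1.983$. For $T\ge T_1$ the mass $\mu$ increases. The function $T\mu'-\mu$ decreases there, since its derivative is $T\mu''\le0$, and it is positive at $T_1$. Therefore $\eta=1+(T\mu'-\mu)/\mu\le\eta(T_1)$.

The right side of Eq. (5) decreases with $\mu$ and increases with $\eta$. So $\sqrt\sigma\lambda_2\le2.126$ for all $T\ge T_1$, and Theorem 1 gives

$$m\lambda_3/2\le\tfrac{11}8(0.338)(2.126)<0.989 .$$

Thus $H\ge0$ at every $T\ge T_1$. ∎

For another screening mass, such as the quenched one, Eqs. (5), (9) and (14) give the corresponding bounds by substituting $\mu$ and $\eta$.

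## V. Summary and Conclusion

For purely attractive forces, three particles of equal mass cannot bind below $8/11$ of the two-body critical coupling. This closes almost half of the gap between the Hall–Post value $2/3$ and the ratio $0.794$ computed for a Gaussian well [11]. We do not claim that $8/11$ is optimal.

In the Debye–Hückel model the nucleon melts no later than $\chi_c$. With the screening mass (6) it melts at $(1.125\pm0.010)\,T_c$, far below both $J/\psi$ and the earlier value $3.3\,T_c$. This interval is a rigorous enclosure within the model. It does not include the uncertainty of the lattice fit, relativistic corrections or thermal widths. Spin-dependent forces can be included in the upper bound by applying Theorem 1 to a scalar function that dominates the attraction in all spin channels.

## Appendix A: The Calculation of the Integrals in Table I

**Moments.** Bessel's equation and the small-argument expansion of $K_{1/4}$ give

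$$k''=4x^2k,\qquad k'(0)=-1,\qquad k_0\equiv k(0)=\frac{\Gamma(1/4)}{2^{3/2}\Gamma(3/4)}\simeq1.046050 .$$

The Mellin transform of $K_{1/4}$ gives

$$M_n=\int_0^\infty x^nk\,dx=2^{n/2-3}\,\frac{\Gamma(\frac{n+1}4)\Gamma(\frac{n+2}4)}{\Gamma(3/4)},\qquad\int_0^\infty x^nw_4\,dx=(n+2)M_n .$$

The values needed are:

| $M_0$ | $M_2$ | $M_4$ | $M_5$ | $M_6$ | $M_7$ | $M_8$ |
|---|---|---|---|---|---|---|
| 0.655514 | 1/4 | 0.327757 | 0.469993 | 3/4 | 1.307562 | 2.458179 |

**The norms $h$.** We use $\langle w,w\rangle=2\int_0^\infty w(x)\int_0^xs^2w(s)\,ds\,dx$. For the Coulomb shapes, elementary integration gives

$$\langle w_1,w_1\rangle=\langle w_1,w_2\rangle=2\ln2-1,\qquad\langle w_2,w_2\rangle=\tfrac12 .$$

For the string shapes, the differential equation gives $\int_0^xs^2k\,ds=(k'+1)/4$ and $\int_0^xs^2w_4\,ds=k'+1-x^3k$. The first of these yields

$$\langle w_3,w_3\rangle=\tfrac12M_0-\tfrac14k_0^2=0.054202\ldots$$

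Replacing $k(x)$ by $k(bx)$ multiplies this integral by $b^{-4}$. Differentiating at $b=1$ shows that $\langle w_3,w_4\rangle=3\langle w_3,w_3\rangle$.

Let $J=\int x^3k^2dx$. Integration by parts gives $\int xk'^2dx=k_0^2/2-4J$. Multiplying $k''=4x^2k$ by $x^2k'$ and integrating gives $\int xk'^2dx=8J$. Hence $J=k_0^2/24$, and

$$\langle w_4,w_4\rangle=2\big(2M_0-\tfrac12k_0^2-11J\big)=4M_0-\tfrac{23}{12}k_0^2=0.52480\ldots$$

These values give Eq. (5) and the column $h(w_j)$.

**The integrals $P_j$.** Directly, $P_1=\frac{125}{48}\cdot6(2/7)^4$ and $P_2=\frac{125}{48}\cdot24(2/7)^5$.

For the other two we use the Hermite remainder formula. If $f''''\ge0$, the cubic that matches $f$ and $f'$ at two points lies below $f$. Rounding its coefficients downward preserves this on the positive half-line. With nodes $x=1$ and $x=2$,

$$e^{-5x/2}\ge0.5598-0.8218\,x+0.4153\,x^2-0.0714\,x^3 .$$

Integrating against $x^4w_3$ and $x^4w_4$ gives at least $0.01535$ and $0.04874$. Multiplying by $125/48$ gives the entries for $P_3$ and $P_4$.

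**The integrals $N_j$.** The same construction with nodes $v=0.21$ and $v=7/9$ gives

$$(1+v)^{-5/2}\ge0.9657-2.0373\,v+2.0552\,v^2-0.8231\,v^3 .$$

Putting $v=4x^2/25$ and using $M_2,M_4,M_6,M_8$ yields $N_3\ge0.1657$ and $N_4\ge0.5574$.

For the Coulomb shapes we use

$$(1+z^2)^{-5/2}\ge(1+cz)e^{-cz}\qquad(z\ge0,\ c^2\ge45/4).$$

The two sides agree at $z=0$. Their logarithmic derivatives are correctly ordered because $c^2z^2-5cz+c^2-5\ge0$. Taking $c=27/8$ and $z=2x/5$ gives

$$N_1\ge\frac1{2.35^2}+\frac{2.7}{2.35^3}>0.3891,\qquad N_2\ge\frac2{2.35^3}+\frac{8.1}{2.35^4}>0.4196 .$$
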